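\documentclass[12pt,onecolumn,journal]{IEEEtran}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\newcommand{\Am}{\mathbf{A}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Om}{\mathbf{O}}
\newcommand{\Tm}{\mathbf{T}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Interference Alignment and Uniform Jamming for Secrecy}
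\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the results of
Koyluoglu, El Gamal, Lai, and Poor on the secure degrees of freedom
(DoF) of the frequency/time selective $K$-user Gaussian interference
channel. The users take turns as jammers. One jammer at a time gives
each user $\frac{K-1}{2K}$ secure DoF, almost surely, with confidential
messages, which exceeds the original $\frac{K-2}{2K-2}$. Two jammers at
a time, with the same precoders, give $\frac{K-2}{2K}$ in the ergodic
setting against an external eavesdropper whose channel is unknown. The
jamming signal is uniform on a cube, so that most time slots reveal
\emph{nothing at all} to an eavesdropper, and a linear code obtained
from a union bound protects the remaining slots. No coding theorem is
invoked and no differential entropy is evaluated.
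\end{abstract}


\section{Introduction}\label{sec:Introduction}

Information theoretic secrecy over noisy channels goes back to
Wyner~\cite{Wyner} and to Csisz\'ar and K\"orner~\cite{CK}. On a single
Gaussian link the secrecy capacity stays bounded as the power
grows~\cite{LH}, so such a link has no secure degrees of freedom (DoF).
Koyluoglu, El Gamal, Lai, and Poor~\cite{KELP} showed that a frequency
selective network of $K$ interfering links behaves differently. Each
user obtains $\frac{K-2}{2K-2}$ secure DoF when its message must be
hidden from the other receivers. It obtains $\frac{K-2}{2K}$, under
ergodic fading, when the message must be hidden from an external
eavesdropper whose channel state information (CSI) is unavailable. Their
proof combines the alignment scheme of Cadambe and Jafar~\cite{CJ} with
randomly binned Gaussian codebooks. The randomization rates are fitted
into the multiple access region of every eavesdropper, and the
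equivocation is then bounded through Fano's inequality.

These results have since been extended and sharpened. Gou and
Jafar~\cite{GJ} treated X networks by layered binning. For constant real
gains, Xie and Ulukus found the optimal sum secure DoF
$\frac{K(K-1)}{2K-1}$~\cite{XU} and then the whole region~\cite{XU2},
using cooperative jamming~\cite{TY} and the Khintchine--Groshev theorem.
Wang, Xiao, Skoglund, and Poor~\cite{WXSP} aligned Gaussian artificial
noise~\cite{GN} with the interference in X networks. Without
eavesdropper CSI, Mukherjee, Xie, and Ulukus~\cite{MXU} attained the
optimal sum $\frac{K-1}{2}$ by sending two noise blocks and $K-1$
message blocks from every transmitter. In this line of work the leakage
is controlled by entropy estimates at high power, and secrecy at a fixed
power then requires a wiretap coding argument.

Our aim is a simpler proof of the theorems of~\cite{KELP}; we claim no
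new DoF values. Two choices remove the machinery just described. First,
in any time slot a user sends either data or noise, never both. One pair
of precoding matrices and one determinant then serve both models.
Second, the noise is uniform on a cube. A slightly shifted cube still
contains a fixed inner cube, and an observation that falls in the inner
cube is \emph{exactly} independent of the shift. Hence an eavesdropper
learns at most a small fraction of the code symbols, while the intended
receiver gets at most a small fraction of them wrong. A single linear
code handles both defects, for all eavesdroppers and all subsets of
messages at once. Fading needs no separate analysis, since a badly
conditioned block only adds to the two fractions.

The ingredients have precedents. Monomial precoders and their generic
rank come from~\cite{CJ,CJX}. The closest schemes are those
of~\cite{XU2}, where some users act as pure jammers and time sharing is
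applied, and of~\cite{WXSP}, where one transmitter sends only aligned
noise. Filling the whole space of an unknown eavesdropper with noise is
the principle behind~\cite{MXU}. The inner cube is the masking device in
Lyubashevsky's signature scheme~\cite{Lyu}, and Duc, Dziembowski, and
Faust~\cite{DDF} reduced noisy side-channel leakage to the exposure of a
few symbols. The code is a coset code for the wiretap channel of type
II~\cite{OW}, found by a Gilbert--Varshamov count (see
also~\cite{CCGHV}). The contribution here is their combination into a
complete elementary proof.

Section~\ref{sec:Model} recalls the two models. Confidential messages
are treated in Section~\ref{sec:Conf} and the external eavesdropper in
Section~\ref{sec:Ext}, and Section~\ref{sec:Conclusion} concludes. The
three lemmas that we use are stated and proved in the appendices.


\section{System Model}\label{sec:Model}

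\subsection{The Confidential Messages Scenario}

We adopt the model of~\cite{KELP}, with $K\geq 2$ transmitter-receiver
pairs and $F$ frequency slots. At time $t\in\{1,\dots,n\}$, receiver $i$
observes\footnote{We write $\Kc=\{1,\dots,K\}$,
$W_\Sc=(W_k)_{k\in\Sc}$, and $\Sc-i=\Sc\setminus\{i\}$. The \emph{real
coordinates} of a complex vector are the real and imaginary parts of its
entries, and $\|\cdot\|$ is the largest of their absolute values. For a
matrix, $\|\cdot\|$ is the induced operator norm. The notation
$\Am\prec\Am'$ means that the column space of $\Am$ is contained in that
of $\Am'$. Logarithms are to base $2$.}
\begin{equation}\label{eq:model}
\bar{\Ym}_i(t)=\sum_{k=1}^K\Hm_{i,k}\bar{\Xm}_k(t)+\bar{\Zm}_i(t)
\in\CC^F,
\end{equation}
where $\Hm_{i,k}=\mathrm{diag}(h_{ik}(1),\dots,h_{ik}(F))$ and the noise
entries are i.i.d.\ $\mathcal{CN}(0,1)$. The gains are drawn once from a
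continuous distribution and are known everywhere. Continuity is used
only through the fact that a nonzero polynomial in the gains is almost
surely nonzero.

The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter
$k$ encodes $W_k$ using private randomness, and the mean squared modulus
of the $nF$ symbols that it sends may not exceed $\rho$. Receiver $k$
estimates $W_k$ from $\Ym_k=(\bar{\Ym}_k(1),\dots,\bar{\Ym}_k(n))$.
Every receiver is also an eavesdropper. A rate $R$ is \emph{achievable}
at power $\rho$ if, for every $\epsilon>0$, there is a code with
$2^{nFR}$ messages per user, for some $n$ and $F$, whose error
probabilities are at most $\epsilon$ and which satisfies
\begin{equation}\label{eq:secrecy}
I(W_\Sc;\Ym_i)\leq\epsilon H(W_\Sc),
\qquad\forall i\in\Kc,\ \forall\Sc\subseteq\Kc-i.
\end{equation}
This is the requirement of~\cite{KELP} that each normalized equivocation
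$H(W_\Sc|\Ym_i)/H(W_\Sc)$ be at least $1-\epsilon$.

A secure DoF of $\eta$ per user is achievable if $R(\rho)/\log\rho\to\eta$
as $\rho\to\infty$ for some achievable rates $R(\rho)$. A limit of
achievable values is achievable: use the $j$th scheme for
$\rho_j\leq\rho<\rho_{j+1}$, with $\rho_j$ growing fast enough. An
achievable value can also be lowered by inserting idle slots.

\subsection{The External Eavesdropper Scenario}

Here the only eavesdropper is an additional node $e$, which observes
\eqref{eq:model} with $i=e$. Time consists of $B$ blocks of $n_1$ slots,
so that $n=n_1B$. All gains are i.i.d.\ $\mathcal{CN}(0,1)$ and are
drawn afresh in each block. The users know the gains to the $K$
receivers but not those to $e$. With $\Hc$ denoting all gains in all
blocks, including those to $e$, condition \eqref{eq:secrecy} is replaced
by
\begin{equation}\label{eq:secrecy2}
I(W_\Sc;\Ym_e,\Hc)\leq\epsilon H(W_\Sc),\qquad\forall\Sc\subseteq\Kc.
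\end{equation}
Our bounds are uniform in $n_1$, so they cover the regime
$n_1,B\to\infty$ of~\cite{KELP} as well as any fixed $n_1$.


\section{The $K$-User Interference Channel with Confidential Messages}
\label{sec:Conf}

The idea is already visible with three users. Let transmitter $1$ send
only noise, which occupies slightly more than half of the dimensions at
each receiver. Alignment places the signal of user $2$ under this noise
at receivers $1$ and $3$, and the signal of user $3$ under it at
receivers $1$ and $2$. At its own receiver, each signal occupies the
remaining dimensions. Users $2$ and $3$ thus get nearly $\frac12$ secure
DoF each, and rotating the jammer gives everyone $\frac13$.

In general, let users $1,\dots,r$ be \emph{jammers}, and call the users
in $\Ac=\{r+1,\dots,K\}$ \emph{active}. User $k$ sends
$\bar{\Xm}_k(t)=\Vm_k\tilde{\Xm}_k(t)$, where the precoder $\Vm_k$ is a
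function of the current gains known to the users. Each active user has
$v$ streams, i.e., its precoder has $v$ columns. We ask for two
properties.

$1$) \emph{Separation.} For each $k\in\Ac$ there is a matrix $\Dm_k$
with $\Dm_k\Hm_{k,k}\Vm_k=\mathbf{I}_v$ and
$\Dm_k\Hm_{k,l}\Vm_l=\mathbf{0}$ for all $l\neq k$.

$2$) \emph{Covering.} For each eavesdropper $i$ and each $k\in\Ac-i$,
\[
\Hm_{i,k}\Vm_k\prec
\Am_i\triangleq[\Hm_{i,1}\Vm_1,\dots,\Hm_{i,r}\Vm_r].
\]

Lemma~\ref{lem:jam} shows that such precoders, with the roles of the
users rotated, give each user $\frac{K-r}{K}\cdot\frac{v}{F}$ secure
DoF. Taking $r=1$ leads to the following result, which contains
\cite[Theorem 1]{KELP}.

\begin{theorem}\label{thm:Conf}
With confidential messages, every user can almost surely achieve
$\frac{K-1}{2K}$ secure DoF. In particular, every user can almost surely
achieve $\frac{K-2}{2K-2}$.
\end{theorem}

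\begin{IEEEproof}
Let $r=1$. Put $\Tm_{i,k}=\Hm_{i,1}^{-1}\Hm_{i,k}$, and let
\[
\Pc=\{(i,k)\in\Kc\times\Kc:\ k\neq1,\ k\neq i\},
\qquad L=|\Pc|=(K-1)^2.
\]
Fix $m\geq1$. Let the columns of $\Um$ be the diagonals of all monomials
of total degree at most $m$ in the $L$ diagonal matrices $\Tm_{i,k}$,
$(i,k)\in\Pc$. Define $\Vm$ in the same way with degree at most $m-1$.
These matrices have $u=\binom{m+L}{L}$ and $v=\binom{m+L-1}{L}$ columns.
We take $F=u+v$, so that
\begin{equation}\label{eq:ratio}
\frac{v}{F}=\frac{m}{2m+L}.
\end{equation}
Set $\Vm_1=\Um$ and $\Vm_k=\Vm$ for $k\geq2$.

Multiplying a monomial by one variable raises its degree by one. Hence
$\Tm_{i,k}\Vm\prec\Um$ for $(i,k)\in\Pc$, that is,
\begin{equation}\label{eq:align}
\Hm_{i,k}\Vm\prec\Hm_{i,1}\Um,\qquad\forall(i,k)\in\Pc.
\end{equation}
This is the covering property at every receiver, including receiver $1$.

For $k\geq2$ we have $(k,k)\notin\Pc$, so the square matrix
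$[\Hm_{k,1}\Um,\ \Hm_{k,k}\Vm]$ is almost surely invertible by
Lemma~\ref{lem:rank}. Let $\Dm_k$ consist of the last $v$ rows of its
inverse. Then $\Dm_k\Hm_{k,k}\Vm=\mathbf{I}_v$ and
$\Dm_k\Hm_{k,1}\Um=\mathbf{0}$. By \eqref{eq:align}, $\Dm_k$ also
annihilates the other interferers, which gives separation.

The construction applies to any labeling of the users. By
Lemma~\ref{lem:jam}, each user achieves
$\frac{K-1}{K}\cdot\frac{m}{2m+L}$ secure DoF. As $m\to\infty$ this
tends to
\[
\frac{K-1}{2K}=\frac12-\frac{1}{2K}
>\frac12-\frac{1}{2K-2}=\frac{K-2}{2K-2},
\]
and both claims follow.
\end{IEEEproof}

Since the last inequality is strict, the value $\frac{K-2}{2K-2}$ is
reached with a finite number of frequency slots that depends only on
$K$.


\section{The $K$-User Interference Channel with an External Eavesdropper}
\label{sec:Ext}

Suppose first that all gains, including those to $e$, are drawn once
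from a continuous distribution and are known to the users. While user
$1$ jams, receiver $1$ has nothing to decode, and in this scenario
nothing has to be hidden from it. We may therefore put the eavesdropper
in the place of receiver $1$ in the preceding proof. This recovers
\cite[Corollary 2]{KELP}.

\begin{corollary}
Against an external eavesdropper with fixed and known gains, every user
can almost surely achieve $\frac{K-1}{2K}$ secure DoF.
\end{corollary}

Without the eavesdropper CSI nothing can be aligned at $e$, so we jam
its entire signal space. Take three users again, keep the same
precoders, and let user $2$ send noise as well. At receiver $3$ the
second noise signal falls inside the first and does no harm. At $e$ the
two are in general position and fill all $u+v=F$ dimensions. User $3$
gets nearly $\frac12$ secure DoF, and rotation gives everyone $\frac16$.
The general statement is \cite[Theorem 3]{KELP}.

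\begin{theorem}\label{thm:Ext}
In the ergodic setting, with no CSI about the external eavesdropper,
every user can achieve $\frac12-\frac1K$ secure DoF.
\end{theorem}

\begin{IEEEproof}
We may assume $K\geq3$. In each block, use the precoders of
Theorem~\ref{thm:Conf}, which do not involve the gains to $e$, and let
$r=2$. Separation has already been verified. Since $(e,2)\notin\Pc$,
Lemma~\ref{lem:rank} shows that $\Am_e=[\Hm_{e,1}\Um,\ \Hm_{e,2}\Vm]$ is
almost surely invertible. Its column space is then $\CC^F$, so covering
holds. Lemma~\ref{lem:jam} and \eqref{eq:ratio} give
$\frac{K-2}{K}\cdot\frac{m}{2m+L}$ secure DoF per user, and we let
$m\to\infty$.
\end{IEEEproof}

In this scheme, the lack of eavesdropper CSI costs exactly one more
jammer. The rank statement that lets a receiver separate its own signal
from the noise is also the one that leaves the eavesdropper no dimension
free of noise.


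\section{Conclusions}\label{sec:Conclusion}

We have derived the secure DoF results of~\cite{KELP} from one
determinant, one property of the uniform distribution on a cube, and one
counting argument for linear codes. The two models differ only in the
number of jammers. In both, the error probability and the leakage vanish
with the block length at a fixed power, and the power constraint is met
symbol by symbol. The scheme does not reach the optimal values found
in~\cite{XU,MXU}, whose transmitters send data and noise simultaneously.


\appendices

\section{Lemma~\ref{lem:rank}}

\begin{lemma}\label{lem:rank}
Let $\Pc$, $\Um$, and $\Vm$ be as in the proof of
Theorem~\ref{thm:Conf}. If $j\in\Kc\cup\{e\}$, $l\in\Kc-1$, and
$(j,l)\notin\Pc$, then $[\Hm_{j,1}\Um,\ \Hm_{j,l}\Vm]$ is almost surely
invertible.
\end{lemma}

\begin{IEEEproof}
The matrix equals $\Hm_{j,1}[\Um,\ \Tm_{j,l}\Vm]$, and $\Hm_{j,1}$ is
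almost surely invertible. Let $z_f$ list the $L+1$ ratios
$h_{ik}(f)/h_{i1}(f)$ with $(i,k)\in\Pc\cup\{(j,l)\}$. Row $f$ of the
second factor is $(\mu_1(z_f),\dots,\mu_F(z_f))$, where
$\mu_1,\dots,\mu_F$ are distinct monomials. Its determinant
\[
\sum_{\pi}\mathrm{sgn}(\pi)\prod_{f=1}^F\mu_{\pi(f)}(z_f)
\]
is a rational function of the gains. If every $h_{i1}(f)$ is set to $1$,
the coordinates of $z_1,\dots,z_F$ become distinct variables. Different
permutations $\pi$ then contribute different monomials, and nothing
cancels. So this rational function is not identically zero, and it is
almost surely nonzero.
\end{IEEEproof}


\section{Lemma~\ref{lem:code}}

\begin{lemma}\label{lem:code}
Let $q$ be a prime power, and let $n,s$ be positive integers with $n>5s$
and $q^s>2^{n+1}$. There is an $(n-3s)\times n$ matrix $\Gm$ over
$\FF_q$ with the following properties. If a message $w\in\FF_q^{n-5s}$
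is encoded as $(w,\kappa)\Gm$, with $\kappa$ uniform on $\FF_q^{2s}$,
then

a) $w$ can be recovered despite any $s$ or fewer symbol errors;

b) for every $w$, any $s$ or fewer of the code symbols are jointly
uniform.
\end{lemma}

\begin{IEEEproof}
Choose $\Gm$ uniformly at random, and let $\Gm'$ be its last $2s$ rows.
At most $2^nq^j$ vectors in $\FF_q^n$ have Hamming weight at most $j$.
For nonzero $y$ and $z$, the vectors $y\Gm$ and $\Gm'z$ are uniform.
Therefore
\begin{align*}
\Pr\{y\Gm\text{ has weight}\leq2s\text{ for some }y\neq0\}
&\leq q^{n-3s}\cdot2^nq^{2s}\cdot q^{-n}<\tfrac12,\\
\Pr\{\Gm'z=0\text{ for some }z\neq0\text{ of weight}\leq s\}
&\leq 2^nq^{s}\cdot q^{-2s}<\tfrac12.
\end{align*}
Fix a $\Gm$ for which neither event occurs. Distinct pairs $(w,\kappa)$
give words at distance greater than $2s$, which proves a). Any $s$
columns of $\Gm'$ are linearly independent, so the corresponding symbols
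of $\kappa\Gm'$ are jointly uniform. The message only adds a constant
vector, which proves b).
\end{IEEEproof}


\section{Lemma~\ref{lem:jam}}

\begin{lemma}\label{lem:jam}
Suppose that precoders with $r$ jammers and $v$ streams per active user
almost surely satisfy separation and covering, under each of the $K$
cyclic relabelings of the users. Then every user can achieve
$\frac{K-r}{K}\cdot\frac{v}{F}$ secure DoF. This holds in the ergodic
setting, and almost surely when the gains are fixed.
\end{lemma}

\begin{IEEEproof}
If the gains are fixed, we condition on them and regard them as block
fading with $n_1=1$ and a constant $\Hc$. Scaling a precoder preserves
both properties, so we may assume that every entry of $\Vm_kx$ has
modulus at most $\|x\|$, for all $x$. The power constraint then holds
whenever all $\|\tilde{\Xm}_k(t)\|\leq\sqrt\rho$.

Stack the vectors of the jammers into $\tilde{\Nm}$, and let $p$ be its
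number of real coordinates. Stack those of the users in $\Ac-i$ into
$\tilde{\Xm}_{\Ac-i}$. In each slot, for an active user $k$ and an
eavesdropper $i$, separation and covering give
\begin{align}
\Dm_k\bar{\Ym}_k&=\tilde{\Xm}_k+\Dm_k\bar{\Zm}_k,\label{eq:receiver}\\
\bar{\Ym}_i&=\Am_i\big(\tilde{\Nm}+\Cm_i\tilde{\Xm}_{\Ac-i}\big)
+\Hm_{i,i}\Vm_i\tilde{\Xm}_i+\bar{\Zm}_i.\label{eq:eve}
\end{align}
Here the matrix $\Cm_i$ is a function of the current gains, and the term
with $\tilde{\Xm}_i$ is present only if $i\in\Ac$.

Fix $\delta>0$ such that $1/\delta$ is an integer greater than $15$.
Choose $a\geq1$ so large that, for all $k$ and $i$ and all $K$
labelings,
\begin{equation}\label{eq:a}
\Pr\{\|\Dm_k\bar{\Zm}_k\|\geq a/2\}\leq\delta,
\qquad
\Pr\{\|\Cm_i\|>a\}\leq\delta.
\end{equation}
These norms are finitely many finite random variables whose laws do not
involve $\rho$, so such an $a$ exists and is independent of $\rho$.

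\emph{Encoding.} Let $b$ be the largest integer with
\begin{equation}\label{eq:b}
a^22^b\leq\delta\sqrt\rho/p.
\end{equation}
There are $q=2^{2vb}$ vectors in $\CC^v$ whose real coordinates lie in
$\{0,a,\dots,(2^b-1)a\}$. Identify them with $\FF_q$ by any bijection.
Their norms are at most $a2^b\leq\sqrt\rho$, and
\begin{equation}\label{eq:q}
\log q=v\log\rho-O(1)\qquad(\rho\to\infty).
\end{equation}
Now fix any $\rho$ large enough that $q^{3\delta}>4$. Let $B$ be a
multiple of $1/\delta$ and put $s=3\delta n$, so that
Lemma~\ref{lem:code} applies. Each active user encodes its message with
that code, drawing its own independent $\kappa$, and uses the $t$th code
symbol as $\tilde{\Xm}_k(t)$. The jammers draw all real coordinates of
$\tilde{\Nm}(1),\dots,\tilde{\Nm}(n)$ independently and uniformly from
$[-\sqrt\rho,\sqrt\rho]$.

We use the following estimate twice. Suppose that each slot is marked
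with probability at most $2\delta$, and that the markings in different
blocks are independent. The marked fraction of the slots is then an
average of $B$ independent variables in $[0,1]$, and Chebyshev's
inequality gives
\begin{equation}\label{eq:cheb}
\Pr\{\text{more than $s$ slots are marked}\}
\leq\epsilon_B\triangleq\frac{1}{B\delta^2}.
\end{equation}

\emph{Reliability.} Receiver $k$ rounds \eqref{eq:receiver} to the
nearest symbol. This is correct unless $\|\Dm_k\bar{\Zm}_k\|\geq a/2$.
By \eqref{eq:a}, \eqref{eq:cheb}, and Lemma~\ref{lem:code}a), it decodes
its message with error probability at most $\epsilon_B$.

\emph{Secrecy.} Fix an eavesdropper $i$. Write $W=W_{\Ac-i}$ and
$x(t)=\tilde{\Xm}_{\Ac-i}(t)$, and define
\[
\Om(t)=\tilde{\Nm}(t)+\Cm_i(t)x(t),
\qquad
\Qc=\{y:\|y\|\leq(1-\delta/p)\sqrt\rho\}.
\]
We write $x$ and $\Om$ for the whole sequences. Call slot $t$
\emph{hidden} if $\|\Cm_i(t)\|\leq a$ and $\Om(t)\in\Qc$. Let $\Ec$ be
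the set of slots that are not hidden.

Given $(\Hc,W,x)$, the vectors $\Om(t)$ are independent, and $\Om(t)$ is
uniform on the cube of radius $\sqrt\rho$ centered at $\Cm_i(t)x(t)$. If
$\|\Cm_i(t)\|\leq a$, this center has norm at most $\delta\sqrt\rho/p$
by \eqref{eq:b}, so the cube contains $\Qc$. Such a slot is therefore
hidden with probability exactly $(1-\delta/p)^p\geq1-\delta$,
\emph{whatever the data}, and if it is hidden then $\Om(t)$ is uniform
on $\Qc$. This has three consequences.
\begin{enumerate}
\item By \eqref{eq:a}, each slot lies in $\Ec$ with probability at most
$2\delta$, independently across blocks. Thus
$\Pr\{|\Ec|>s\}\leq\epsilon_B$ by \eqref{eq:cheb}.
\item The pair $(\Hc,\Ec)$ is independent of $(W,x)$.
\item Given $(\Hc,\Ec)$, the law of $\Om$ depends on $(W,x)$ only
through $(x(t))_{t\in\Ec}$.
\end{enumerate}

Condition on a value of $(\Hc,\Ec)$ with $|\Ec|\leq s$. By 2),
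Lemma~\ref{lem:code}b), and the independence of the users, the symbols
$(x(t))_{t\in\Ec}$ are independent of $W$. By 3), so is $\Om$. For any
other value of $(\Hc,\Ec)$, the information that $\Om$ carries about
$W_\Sc$ is at most $H(W_\Sc)$. Hence, for every $\Sc\subseteq\Ac-i$,
\begin{equation}\label{eq:leak}
I(W_\Sc;\Ym_i,\Hc)\leq I(W_\Sc;\Om,\Hc,\Ec)
=I(W_\Sc;\Om\,|\,\Hc,\Ec)\leq\epsilon_BH(W_\Sc).
\end{equation}
The first inequality is data processing. Indeed, by \eqref{eq:eve},
$\Ym_i$ is a function of $\Om$, $\Hc$, the receiver noise, and (if
$i\in\Ac$) the codeword of user $i$, and the last two are independent of
$(W,\Om,\Hc)$. The equality uses 2), and the last step uses 1).

\emph{Rotation.} Run this scheme once for each cyclic relabeling, on
disjoint sets of blocks, with independent messages and randomness. Each
user is active in $K-r$ of the $K$ rounds, and its error probability is
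at most $K\epsilon_B$. Both ends of \eqref{eq:leak} add over independent
rounds, so \eqref{eq:secrecy}, respectively \eqref{eq:secrecy2}, holds
with $\epsilon=\epsilon_B$. Letting $B\to\infty$ with $\rho$ fixed shows
that the rate
\[
R(\rho)=\frac{K-r}{K}\cdot\frac{(1-15\delta)\log q}{F}
\]
is achievable. By \eqref{eq:q}, $R(\rho)/\log\rho$ tends to
$(1-15\delta)\frac{K-r}{K}\cdot\frac{v}{F}$. Letting $\delta\to0$
completes the proof.
\end{IEEEproof}


\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.},
vol.~54, no.~8, 1975.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential
messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{LH}
S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~4, 1978.

\bibitem{KELP}
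O.~O. Koyluoglu, H.~El Gamal, L.~Lai, and H.~V. Poor, ``Interference
alignment for secrecy,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6,
2011. Statement numbers refer to arXiv:0810.1187.

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of
freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf.
Theory}, vol.~54, no.~8, 2008.

\bibitem{GJ}
T.~Gou and S.~A. Jafar, ``On the secure degrees of freedom of wireless X
networks,'' in \emph{Proc. 46th Allerton Conf.}, 2008, arXiv:0809.4804.

\bibitem{XU}
J.~Xie and S.~Ulukus, ``Secure degrees of freedom of $K$-user Gaussian
interference channels: A unified view,'' \emph{IEEE Trans. Inf. Theory},
vol.~61, no.~5, 2015.

\bibitem{XU2}
J.~Xie and S.~Ulukus, ``Secure degrees of freedom regions of multiple
access and interference channels: The polytope structure,''
arXiv:1404.7478.

\bibitem{TY}
E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and
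two-way wiretap channels: Achievable rates and cooperative jamming,''
\emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{WXSP}
Z.~Wang, M.~Xiao, M.~Skoglund, and H.~V. Poor, ``Secure degrees of
freedom of wireless X networks using artificial noise alignment,''
arXiv:1410.5009.

\bibitem{GN}
S.~Goel and R.~Negi, ``Guaranteeing secrecy using artificial noise,''
\emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~6, 2008.

\bibitem{MXU}
P.~Mukherjee, J.~Xie, and S.~Ulukus, ``Secure degrees of freedom of
one-hop wireless networks with no eavesdropper CSIT,'' arXiv:1506.06114.

\bibitem{CJX}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees
of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory},
vol.~55, no.~9, 2009.

\bibitem{Lyu}
V.~Lyubashevsky, ``Fiat--Shamir with aborts: Applications to lattice and
factoring-based signatures,'' in \emph{Proc. ASIACRYPT}, 2009.

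\bibitem{DDF}
A.~Duc, S.~Dziembowski, and S.~Faust, ``Unifying leakage models: From
probing attacks to noisy leakage,'' in \emph{Proc. EUROCRYPT}, 2014.

\bibitem{OW}
L.~H. Ozarow and A.~D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell
Lab. Tech. J.}, vol.~63, no.~10, 1984.

\bibitem{CCGHV}
H.~Chen, R.~Cramer, S.~Goldwasser, R.~de Haan, and V.~Vaikuntanathan,
``Secure computation from random error correcting codes,'' in
\emph{Proc. EUROCRYPT}, 2007.

\end{thebibliography}

\end{document}
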